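\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C^+}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Hn}{\mathcal H_n}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\Ab}{\operatorname{Ab}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[The Leake--Ryder inequalities under free convolution]
{The Leake--Ryder inequalities under free additive convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Leake and Ryder conjectured a three-term form of Horn's inequalities
for the roots of finite free convolutions. We prove its large-degree
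limit. For sums of the largest roots the limit holds in a stronger
form: the upper quantile integrals of $aX+bY+Z$ are submodular in
$a,b\ge0$ whenever $X,Y,Z$ are free and integrable. We also disprove
their three other conjectures. The exact inequalities in fixed degree
remain open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\Pp_1(\R)$ for the Borel probability measures on $\R$ with
finite first absolute moment, and $\Pp_c(\R)$ for those with compact
support. For $\mu\in\Pp_1(\R)$, let $D_a\mu$ be its image under
$x\mapsto ax$, let $Q_\mu:(0,1)\to\R$ be its nonincreasing quantile
function, and put
\[
    S_u(\mu)=\int_0^uQ_\mu(s)\d s,\quad 0\le u\le1.
\]
This is the continuous counterpart of the sum of the largest
eigenvalues of a matrix. Voiculescu's free additive convolution
$\boxplus$ \cite{Voi86} is the large-degree limit of the finite free
convolution
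\[
    (p\boxplus_nq)(x)=\frac1{n!}\sum_{k=0}^np^{(k)}(x)\,q^{(n-k)}(0),
\]
which preserves real-rootedness; see \cite{MSS22,AP18}. We list the
roots of a real-rooted polynomial, or the eigenvalues of a Hermitian
matrix, as $\lambda=(\lambda_1\ge\cdots\ge\lambda_n)$, and set
$\lambda_I=\sum_{i\in I}\lambda_i$. Let $\Hn$ be the closed cone of
triples $(\lambda(A),\lambda(B),\lambda(A+B))$ with $A,B$ Hermitian of
size $n$. Subsets $I,J,K$ of $\{1,\ldots,n\}$ form a \emph{Horn
triple} if $\lambda_I(A+B)\le\lambda_J(A)+\lambda_K(B)$ for all such
$A,B$.

The main conjecture of Leake and Ryder \cite[Conjecture~2.3]{LR18}
states that
\begin{equation}\label{eq:LR}
    \lambda_I(p\boxplus_nq\boxplus_nr)+\lambda_I(r)
    \le\lambda_J(p\boxplus_nr)+\lambda_K(q\boxplus_nr)
\end{equation}
for every Horn triple and all real-rooted $p,q,r$ of degree $n$. They
proved the case $I=J=K=\{1\}$, which contains the root bound of
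Marcus, Spielman and Srivastava \cite{MSS22}, and derived the case
$r=x^n$ from the theory of hyperbolic polynomials. They also observed
that \eqref{eq:LR} is false for sums of general Hermitian matrices.
We know of no published treatment of sums of several largest roots
for general $r$, either in fixed degree or in the limit. Here we
settle the limit, beginning with the triples $I=J=K=\{1,\ldots,k\}$.

\begin{theorem}\label{thm:main}
Let $\mu,\nu,\rho\in\Pp_1(\R)$ and put
$\sigma_{a,b}=D_a\mu\boxplus D_b\nu\boxplus\rho$. If
$0\le a_1\le a_2$, $0\le b_1\le b_2$ and $0\le u\le1$, then
\begin{equation}\label{eq:main}
    S_u(\sigma_{a_2,b_2})+S_u(\sigma_{a_1,b_1})
    \le S_u(\sigma_{a_2,b_1})+S_u(\sigma_{a_1,b_2}).
\end{equation}
In particular,
\begin{equation}\label{eq:freeLR}
    S_u(\mu\boxplus\nu\boxplus\rho)+S_u(\rho)
    \le S_u(\mu\boxplus\rho)+S_u(\nu\boxplus\rho).
\end{equation}
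\end{theorem}

No regularity or infinite divisibility is assumed. The classical
analogue of \eqref{eq:freeLR} is false: for three independent
symmetric signs and $u=1/2$, its two sides are $5/4$ and $1$. The
free inequality is sharp, with equality at every sufficiently wide
gap of $\rho$ (Proposition~\ref{prop:equality}).

The other Horn triples follow from an exact statement about random
matrices.

\begin{theorem}\label{thm:horn}
Let $A,B,C$ be independent random Hermitian matrices of size $n$,
each uniformly distributed on a unitary conjugacy class. There are
random vectors $\xi,\kappa,\theta$ on one probability space, with the
laws of $\lambda(A+C)$, $\lambda(B+C)$ and $\lambda(A+B+C)$,
respectively, such that $(\xi,\kappa,\theta+\lambda(C))\in\Hn$ almost
surely. Hence, for every Horn triple,
\begin{equation}\label{eq:expected}
    \E\lambda_I(A+B+C)+\lambda_I(C)
    \le\E\lambda_J(A+C)+\E\lambda_K(B+C).
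\end{equation}
\end{theorem}

The finite free convolution is the expected characteristic polynomial
of such a sum \cite{MSS22}. Thus \eqref{eq:expected} is \eqref{eq:LR}
with the expectation taken after passing to the roots. The two orders
of operation agree asymptotically.

\begin{corollary}\label{cor:limit}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\mu,\nu,\rho\in\Pp_c(\R)$, there are Hermitian matrices
$T_n,T_n'$ of size $n$ such that the quantile functions of the
spectral distributions of $T_n$, $T_n'$ and $T_n+T_n'$ converge in
$L^1(0,1)$ to $Q_{\mu\boxplus\rho}$, $Q_{\nu\boxplus\rho}$ and
$Q_{\mu\boxplus\nu\boxplus\rho}+Q_\rho$, respectively.
\item There is a sequence $\varepsilon_n\to0$ such that \eqref{eq:LR}
holds up to an additive error $\varepsilon_nn$, for all Horn triples
and all $p,q,r$ with roots in $[-1,1]$.
\end{enumerate}
\end{corollary}

We have not been able to remove the error term, so \eqref{eq:LR} in
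fixed degree remains open. The other three conjectures left open in
\cite{LR18} can be decided. Call $(I,L,J,K)$ \emph{valid} if
\eqref{eq:LR} holds for all $p,q,r$ with $\lambda_L(r)$ in place of
$\lambda_I(r)$.

\begin{proposition}\label{prop:counter}
Conjectures~2.4, 2.5 and~3.5 of \cite{LR18} are false. More precisely:
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a valid $(I,L,J,K)$ for which $(I,J,K)$ is not a Horn
triple.
\item For $j+k-1\le i\le n$, the tuple of singletons
$(i,n+1-\max\{j,k\},j,k)$ is valid, but $(i,\max\{j,k\},j,k)$ need not
be.
\item The multivariate inclusion \eqref{eq:multi} below fails in two
variables.
\end{enumerate}
\end{proposition}

The proof of Theorem~\ref{thm:main} builds on Soong's method for
higher-order convex orders \cite{Soo26a,Soo26b}: differentiate the
convolution along a path of measures, and read off the sign from a
kernel built out of subordination functions. The additive first
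variation formula is due to Belinschi and Shlyakhtenko \cite{BS12}.
We vary two summands at once. The resulting kernel depends on $\rho$
only through the point at which it is evaluated. Soong obtains
positivity from the Hermite--Genocchi formula, whereas our sign comes
from a maximum principle. Theorem~\ref{thm:horn} has an independent
proof, which rests on the classical link between Horn's problem and
finite abelian groups \cite{Ful00}. It was suggested by the well-known
quadrangle inequality for longest increasing subsequences. It also
yields \eqref{eq:freeLR}, but we do not know how to obtain
\eqref{eq:main} from it.

After the background in Section~\ref{sec:prelim}, we compute the mixed
variation in Section~\ref{sec:variation} and determine its sign in
Section~\ref{sec:kernel}. The two theorems are proved in
Sections~\ref{sec:proof} and~\ref{sec:horn}, and
Proposition~\ref{prop:counter} in Section~\ref{sec:counter}.

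\section{Preliminaries}\label{sec:prelim}

Operators are affiliated with a finite von Neumann algebra with a
faithful normal tracial state $\tau$. Points of the upper half-plane
$\Cp$ are written $z=x+iy$. For $\sigma\in\Pp_c(\R)$, put
\[
    G_\sigma(z)=\int_\R\frac{\d\sigma(t)}{z-t},\quad
    F_\sigma=\frac1{G_\sigma},\quad
    W_\sigma(z)=\int_\R(z-t)\log(z-t)\d\sigma(t),
\]
with the principal logarithm, so that $W_\sigma''=G_\sigma$.

\subsection{Quantile integrals and potentials}

If $X=X^*$ has law $\sigma\in\Pp_1(\R)$ and $0<u<1$, we have the
standard variational formulas
\begin{equation}\label{eq:KyFan}
\begin{aligned}
    S_u(\sigma)
    &=\min_{x\in\R}\Big\{ux+\int_\R(t-x)_+\d\sigma(t)\Big\}\\
    &=\max\{\tau(XT):0\le T\le1,\ \tau(T)=u\}.
\end{aligned}
\end{equation}
The minimum is attained whenever
$\sigma((x,\infty))\le u\le\sigma([x,\infty))$. By the second formula,
$S_u$ is a $1$-Lipschitz function of $X\in L^1(\tau)$.

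For $\sigma\in\Pp_c(\R)$, define the smoothed potential
\begin{equation}\label{eq:V}
    V_\sigma(z)=-\frac1\pi\Im W_\sigma(z)
    =\int_\R\varphi_y(t-x)\d\sigma(t),
\end{equation}
where $\pi\varphi_y(s)=s\arg(iy-s)-y\log|iy-s|$. Then
\[
    \varphi_y'(s)=\frac1\pi\arg(iy-s),\quad
    \varphi_y''(s)=\frac y{\pi(s^2+y^2)}>0,
\]
and $\varphi_y(s)\to s_+$ locally uniformly as $y\downarrow0$. Since
$\varphi_y$ is convex, $T\mapsto\tau(\varphi_y(T))$ is convex on
bounded self-adjoint operators \cite{Pet85}.

\begin{lemma}\label{lem:smoothing}
Let $\sigma\in\Pp_c(\R)$ and $0<u<1$. For $y>0$, the function
$x\mapsto ux+V_\sigma(x+iy)$ has a unique minimizer. Its minimum
$S_u^y(\sigma)$ tends to $S_u(\sigma)$ as $y\downarrow0$.
\end{lemma}

\begin{proof}[\sc Proof.]
The derivative $\partial_xV_\sigma$ increases strictly from $-1$ to
$0$, which gives the first assertion. Let $\sigma$ be supported in
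$(-M,M)$. As $y\downarrow0$, this derivative tends to $-1$ at $x=-M$
and to $0$ at $x=M$. The minimizer therefore lies in $[-M,M]$ for
small $y$. Uniform convergence on this interval and \eqref{eq:KyFan}
give the second assertion.
\end{proof}

\subsection{Additive subordination}

For $\sigma\in\Pp_c(\R)$, the free cumulant transform $C_\sigma$ is
the convergent real power series with $C_\sigma(0)=0$ such that
\begin{equation}\label{eq:cumulant}
    C_\sigma(G_\sigma(z))=zG_\sigma(z)-1
    \quad\text{for large }|z|.
\end{equation}
It is additive under $\boxplus$ \cite{Voi86}, and
$C_{D_a\sigma}(w)=C_\sigma(aw)$.

For $\mu,\nu\in\Pp_c(\R)$, there are holomorphic maps
$\omega_1,\omega_2:\Cp\to\Cp$, with $\omega_j(iy)/(iy)\to1$ as
$y\to\infty$, such that
\begin{equation}\label{eq:sub}
    F_{\mu\boxplus\nu}(z)=F_\mu(\omega_1(z))=F_\nu(\omega_2(z))
    =\omega_1(z)+\omega_2(z)-z;
\end{equation}
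see \cite{Bia98,BB07}. If $\mu$ is not a point mass, then $F_\mu$ is
not an automorphism of $\Cp$, and the Schwarz--Pick lemma gives
\begin{equation}\label{eq:pick}
    |F_\mu'(z)|\,\Im z<\Im F_\mu(z),\quad z\in\Cp.
\end{equation}

\subsection{Littlewood--Richardson coefficients}\label{subs:LR}

This subsection is needed only in Section~\ref{sec:horn}. For a
partition $\alpha$ with at most $n$ parts, let $E_\alpha$ be the
irreducible representation of $U(n)$ with highest weight $\alpha$,
and let $d_\alpha$ be its dimension. Write $c_{\alpha\beta}^\theta$
for the Littlewood--Richardson coefficients. The \emph{random highest
weight} of a representation $\bigoplus_\theta m_\theta E_\theta$ takes
the value $\theta$ with probability proportional to
$m_\theta d_\theta$.

For a prime $\ell$, the \emph{shape} of a finite abelian $\ell$-group
$M$ is the partition whose $i$th part is
$\dim_{\mathbb F_\ell}(\ell^{i-1}M/\ell^iM)$. It is conjugate to the
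usual type of $M$, and it is additive under direct sums. Put
$e(\alpha)=\sum_i\binom{\alpha_i}2$. We use three known results.

\begin{enumerate}[label=(\alph*)]
\item\label{it:hall}
In a group of shape $\theta$, the number of subgroups of shape
$\alpha$ with quotient of shape $\beta$ is zero if
$c_{\alpha\beta}^\theta=0$. In all cases it equals
$(c_{\alpha\beta}^\theta+o(1))\ell^{e(\theta)-e(\alpha)-e(\beta)}$ as
$\ell\to\infty$. This is Hall's theorem
\cite[Chapter~II, (4.3)]{Mac95}, combined with the invariance of
$c_{\alpha\beta}^\theta$ under conjugation of all three partitions.

\item\label{it:horn}
If $\alpha,\beta,\theta$ have at most $n$ parts and
$c_{\alpha\beta}^\theta>0$, then $(\alpha,\beta,\theta)\in\Hn$
\cite[Theorem~11]{Ful00}.

\item\label{it:heckman}
Fix $n$. Let $A_1,\ldots,A_m$ be independent and uniformly distributed
on unitary conjugacy classes, and let $\alpha_j^N$ be partitions with
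$\alpha_j^N/N\to\lambda(A_j)$. Then the random highest weight of
$\bigotimes_jE_{\alpha_j^N}$, divided by $N$, converges in law to
$\lambda(A_1+\cdots+A_m)$ \cite{Hec82,CS09}.
\end{enumerate}

\section{Variation along two dilations}\label{sec:variation}

Let $\mu,\nu,\rho\in\Pp_c(\R)$ be the laws of free bounded operators
$X,Y,Z$. For $a,b>0$, write $G,W,V$ for the transforms of
$\sigma_{a,b}$, the law of $aX+bY+Z$. By the holomorphic functional
calculus, they are smooth in $(z,a,b)$. For these functions, primes
denote derivatives in $z$, and subscripts on $V$ denote partial
derivatives. Define
\begin{equation}\label{eq:hdef}
    h=ab\left(V_{ab}-\frac{V_{ax}V_{bx}}{V_{xx}}\right).
\end{equation}
The minimizer $x(a,b)$ in Lemma~\ref{lem:smoothing} solves $V_x=-u$.
Since $V_{xx}>0$, it is smooth, with $\partial_bx=-V_{bx}/V_{xx}$.
Hence $\partial_aS_u^y(\sigma_{a,b})=V_a$ at the minimizer, and
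\begin{equation}\label{eq:mixed}
    ab\,\partial_a\partial_bS_u^y(\sigma_{a,b})=h(x(a,b)+iy).
\end{equation}

To compute $h$, introduce the holomorphic functions
\[
    P_1=-a\,\partial_aW',\quad P_2=-b\,\partial_bW',\quad
    \Theta=ab\,\partial_a\partial_bW.
\]
By \eqref{eq:V}, we have $\pi V_{xx}=-\Im G$, $\pi aV_{ax}=\Im P_1$
and $\pi bV_{bx}=\Im P_2$. Therefore
\begin{equation}\label{eq:h}
    \pi h=\frac{\Im P_1\,\Im P_2}{\Im G}-\Im\Theta.
\end{equation}

\begin{lemma}\label{lem:variation}
Put $C_1(w)=C_\mu(aw)$ and $C_2(w)=C_\nu(bw)$. For large $|z|$,
\begin{equation}\label{eq:variation}
    P_1=C_1(G),\quad P_2=C_2(G),\quad
    \Theta=\int_0^GC_1'(w)C_2'(w)\d w.
\end{equation}
Moreover, $G'\Theta'=P_1'P_2'$ on all of $\Cp$.
\end{lemma}

\begin{proof}[\sc Proof.]
In terms of the moments $m_j$ of $\sigma_{a,b}$,
\[
    W(z)=z\log z-m_1(\log z+1)+\sum_{j\ge2}\frac{m_j}{j(j-1)}z^{1-j}.
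\]
Since $m_1$ is affine in $(a,b)$, the functions $P_1,P_2,\Theta$ are
holomorphic at infinity and vanish there.

By \eqref{eq:cumulant} and additivity, $K(G(z))=z$ for large $|z|$,
where
\[
    K(w)=\frac{1+C_\mu(aw)+C_\nu(bw)+C_\rho(w)}w.
\]
We have $a\,\partial_aK=C_1'$, $b\,\partial_bK=C_2'$ and $K'(G)G'=1$.
Differentiation in $a$ and in $b$ thus gives
\[
    a\,\partial_aG=-C_1'(G)G',\quad b\,\partial_bG=-C_2'(G)G'.
\]
These identities say that $P_j'=(C_j(G))'$, and hence $P_j=C_j(G)$.
As $C_1$ does not depend on $b$,
\[
    \Theta'=-b\,\partial_bP_1=C_1'(G)C_2'(G)G'.
\]
This proves \eqref{eq:variation}, and also $G'\Theta'=P_1'P_2'$ near
infinity. The last identity extends to $\Cp$ by analytic continuation.
\end{proof}

A superscript $0$ will indicate that $\rho$ is replaced by $\delta_0$.

\begin{proposition}\label{prop:local}
Fix $a,b>0$, and let $\zeta:\Cp\to\Cp$ be the first subordination
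function of the pair $(D_a\mu\boxplus D_b\nu,\rho)$, so that
$G=G^0\circ\zeta$. Then
\[
    \Theta=\Theta^0\circ\zeta,\quad h=h^0\circ\zeta.
\]
\end{proposition}

\begin{proof}[\sc Proof.]
In \eqref{eq:variation}, each of $P_1,P_2,\Theta$ is obtained by
applying to $G$ a power series that does not involve $\rho$. Hence
$P_j=P_j^0\circ\zeta$ and $\Theta=\Theta^0\circ\zeta$ at $z=iy$ for
large $y$, and then on $\Cp$ by the identity theorem. Now apply
\eqref{eq:h}.
\end{proof}

\section{A negative subordination kernel}\label{sec:kernel}

We show that $h^0\le0$ when neither $\mu$ nor $\nu$ is a point mass.
The operators $a\,\partial_a$ and $b\,\partial_b$ are invariant under
rescaling, so, after replacing $\mu,\nu$ by dilates, it suffices to
evaluate at $a=b=1$. In this section $\rho=\delta_0$, and we drop the
superscript.

Let $F=1/G$, and let $\omega_1,\omega_2$ be as in \eqref{eq:sub}. By
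\eqref{eq:cumulant}, \eqref{eq:variation} and analytic continuation,
\begin{equation}\label{eq:P}
    P_j=\omega_jG-1\quad\text{on }\Cp,\quad j=1,2.
\end{equation}
Put $c_j=\Im P_j/\Im G$. Expanding $\Im(\omega_jG)$ and using
$\Im G=-|G|^2\Im F$, we find
\begin{equation}\label{eq:c}
    \omega_j-c_j=-\frac{\overline G\,\Im\omega_j}{\Im G}
    =F\,\frac{\Im\omega_j}{\Im F}.
\end{equation}

\begin{lemma}\label{lem:critical}
The function $h$ has no critical point in $\Cp$.
\end{lemma}

\begin{proof}[\sc Proof.]
Let $\partial=\frac12(\partial_x-i\partial_y)$, so that
$2i\,\partial\Im f=f'$ for holomorphic $f$. By \eqref{eq:h},
\[
    2\pi i\,\partial h=c_2P_1'+c_1P_2'-c_1c_2G'-\Theta'.
\]
Since $G'\Theta'=P_1'P_2'$, the right-hand side factors after
multiplication by $G'$:
\begin{equation}\label{eq:factor}
    2\pi i\,G'\partial h=-(P_1'-c_1G')(P_2'-c_2G').
\end{equation}
Set
\[
    f_1=F_\mu'(\omega_1),\quad f_2=F_\nu'(\omega_2),\quad
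    \varepsilon_j=f_j\,\frac{\Im\omega_j}{\Im F}.
\]
Then $F'=f_j\omega_j'$ by \eqref{eq:sub}, and $|\varepsilon_j|<1$ by
\eqref{eq:pick}. From \eqref{eq:P}, \eqref{eq:c} and $G'=-G^2F'$, we
obtain
\[
    P_j'-c_jG'=\omega_j'G+(\omega_j-c_j)G'
    =G\omega_j'(1-\varepsilon_j).
\]
Thus \eqref{eq:factor} becomes
\[
    2\pi i\,F'\partial h
    =\omega_1'\omega_2'(1-\varepsilon_1)(1-\varepsilon_2).
\]
The last identity in \eqref{eq:sub} gives $\omega_1'+\omega_2'-F'=1$,
so
\[
    \omega_1'\omega_2'(f_1+f_2-f_1f_2)
    =F'(\omega_2'+\omega_1'-F')=F'.
\]
Consequently,
\[
    2\pi i\,(f_1+f_2-f_1f_2)\,\partial h
    =(1-\varepsilon_1)(1-\varepsilon_2)
\]
off the discrete zero set of $\omega_1'\omega_2'$, and hence on $\Cp$
by continuity. The right-hand side never vanishes, so neither does
$\partial h$.
\end{proof}

The next bound controls $h$ near $\R$ without any information on the
boundary values of the subordination functions.

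\begin{lemma}\label{lem:boundary}
We have $h(z)\le\Im z/\pi$ on $\Cp$, and $h(z)\to0$ as $|z|\to\infty$
in $\Cp$.
\end{lemma}

\begin{proof}[\sc Proof.]
Here $V=\tau(\varphi_y(aX+bY-x))$ is convex in $(a,x)$. Therefore
\begin{equation}\label{eq:convex}
    V_{aa}-V_{ax}^2/V_{xx}\ge0.
\end{equation}
For $t>0$, we have $\varphi_{ty}(ts)=t\varphi_y(s)-\pi^{-1}ty\log t$.
Hence $V_a$ and $V_x$ are homogeneous of degree zero in $(a,b,x,y)$.
At $a=b=1$, Euler's identities read
\begin{align*}
    V_{aa}+V_{ab}+xV_{ax}+yV_{ay}&=0,\\
    V_{ax}+V_{bx}+xV_{xx}+yV_{xy}&=0.
\end{align*}
Subtract $V_{ax}/V_{xx}=-c_1$ times the second from the first. By
\eqref{eq:hdef} and \eqref{eq:convex}, the result implies
\[
    h\le-y\,(V_{ay}+c_1V_{xy}).
\]
Now $\pi V_{ay}=\Re P_1$ and $\pi V_{xy}=-\Re G$. Using \eqref{eq:P}
and \eqref{eq:c}, we conclude that
\[
    \pi h\le-y\,\Re(P_1-c_1G)
    =y\left(1-\frac{\Im\omega_1}{\Im F}\right)\le y.
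\]

For large $|z|$, we have $P_1=C_1(G)$ with $G$ small. Since $C_1$ has
real coefficients, $\Im P_1/\Im G$ is bounded there. As $P_2$ and
$\Theta$ vanish at infinity, \eqref{eq:h} gives the second assertion.
\end{proof}

\begin{proposition}\label{prop:sign}
We have $h\le0$ on $\Cp$.
\end{proposition}

\begin{proof}[\sc Proof.]
If $h(z_0)>0$, Lemma~\ref{lem:boundary} shows that $\{h\ge h(z_0)\}$
is a compact subset of $\Cp$. Then $h$ attains its maximum in $\Cp$,
contradicting Lemma~\ref{lem:critical}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

If $u\in\{0,1\}$, or if $\mu$ or $\nu$ is a point mass, then
\eqref{eq:main} is an equality. We exclude these cases.

Suppose first that $\mu,\nu,\rho\in\Pp_c(\R)$. By \eqref{eq:mixed} and
Propositions~\ref{prop:local} and~\ref{prop:sign},
\[
    \partial_a\partial_bS_u^y(\sigma_{a,b})\le0
    \quad\text{for all }a,b,y>0.
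\]
If $a_1,b_1>0$, integration over $[a_1,a_2]\times[b_1,b_2]$ gives
\eqref{eq:main} with $S_u^y$ in place of $S_u$. Letting $y\downarrow0$
and applying Lemma~\ref{lem:smoothing} at the four corners proves
\eqref{eq:main}.

In general, realize $\mu,\nu,\rho$ by free self-adjoint
$X,Y,Z\in L^1(\tau)$. Their bounded spectral truncations are free and
converge in $L^1(\tau)$. By the Lipschitz property following
\eqref{eq:KyFan}, inequality \eqref{eq:main} passes to the limit, and
it also extends to $a_1=0$ or $b_1=0$. Taking $a_1=b_1=0$ and
$a_2=b_2=1$ gives \eqref{eq:freeLR}.\qed

\medskip
The same computation exhibits a large family of equality cases.

\begin{proposition}\label{prop:equality}
Let $\mu,\nu$ be supported in $[-1,1]$, and let $\rho\in\Pp_c(\R)$
give no mass to $(x-5,x+5)$. Then \eqref{eq:freeLR} is an equality for
$u=\rho((x,\infty))$.
\end{proposition}

\begin{proof}[\sc Proof.]
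For $a,b\in[0,1]$, put $T=aX+bY$. Since $\|T\|\le2$, the spectrum of
$T+Z$ avoids $(x-3,x+3)$. Its spectral projection for $(x,\infty)$ is
norm continuous in $(a,b)$ and so has constant trace $u$. Thus $V$ is
smooth up to $y=0$ near $x$, and $S_u(\sigma_{a,b})=ux+V(x)$. It
suffices to show that $V_{ab}(x)=0$ for $0<a,b<1$.

By \cite[Theorem~3.1]{Bia98}, $(\zeta(z)-T)^{-1}$ is the conditional
expectation of $(z-T-Z)^{-1}$ onto the algebra generated by $T$. For
$z=x+iy$, it therefore has norm at most $1/3$, and its imaginary part
has norm at most $y/9$. Hence every limit point of $\zeta(x+iy)$ as
$y\downarrow0$ is either $\infty$ or a real number at distance at
least $3$ from the spectrum of $T$. Such a number lies outside the
convex hull of that spectrum, which has length at most $4$.

At real points outside this convex hull, $\Im W^0$ is locally affine
in $(a,b)$, so $\Im\Theta^0=0$. Also $\Theta^0(\infty)=0$.
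Proposition~\ref{prop:local} now gives
\[
    \pi ab\,V_{ab}(x)
    =-\lim_{y\downarrow0}\Im\Theta^0(\zeta(x+iy))=0.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:horn} and
Corollary~\ref{cor:limit}}\label{sec:horn}

We begin with a discrete version of the theorem.

\medskip
\noindent\textbf{Claim} $(\star)$.
Let $\alpha,\beta,\gamma$ be partitions with at most $n$ parts. The
random highest weights $\xi,\kappa,\theta$ of
$E_\alpha\otimes E_\gamma$, $E_\beta\otimes E_\gamma$ and
$E_\alpha\otimes E_\beta\otimes E_\gamma$ can be coupled so that
$c_{\xi\kappa}^{\theta+\gamma}>0$ almost surely.

\begin{proof}[\sc Proof of Claim~$(\star)$]
The multiplicity of $E_\theta$ in the triple product is
\[
    m_\theta=\sum_\xi c_{\alpha\gamma}^\xi c_{\xi\beta}^\theta
    =\sum_\kappa c_{\gamma\beta}^\kappa c_{\alpha\kappa}^\theta.
\]
Choose $\theta$ with probability
$m_\theta d_\theta/(d_\alpha d_\beta d_\gamma)$, and let $M$ be an
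abelian $\ell$-group of shape $\theta$. Consider the chains
$M_1\subset M_2\subset M$ for which $M_1$, $M_2/M_1$ and $M/M_2$ have
shapes $\alpha$, $\gamma$ and $\beta$, in this order. Put
$e=e(\theta)-e(\alpha)-e(\beta)-e(\gamma)$. By two applications
of~\ref{it:hall}, the number of chains in which $M_2$ has shape $\xi$
is
\[
    (c_{\alpha\gamma}^\xi c_{\xi\beta}^\theta+o(1))\,\ell^e.
\]
Similarly, the number in which $M/M_1$ has shape $\kappa$ is
$(c_{\gamma\beta}^\kappa c_{\alpha\kappa}^\theta+o(1))\ell^e$. The
total is $(m_\theta+o(1))\ell^e$, which is positive for large $\ell$.

Choose a chain uniformly, and let $\xi$ and $\kappa$ be the shapes of
$M_2$ and $M/M_1$. They have at most $n$ parts because $\ell^nM=0$.
As $\ell\to\infty$, the probability of a given value of $\xi$ tends to
\[
    \sum_\theta
    \frac{c_{\alpha\gamma}^\xi c_{\xi\beta}^\theta\,d_\theta}
         {d_\alpha d_\beta d_\gamma}
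    =\frac{c_{\alpha\gamma}^\xi\,d_\xi}{d_\alpha d_\gamma},
\]
and that of a given value of $\kappa$ tends to
$c_{\gamma\beta}^\kappa d_\kappa/(d_\beta d_\gamma)$. These are the
required marginals.

Denote classes modulo $M_1$ by a bar. The maps $v\mapsto(v,\bar v)$
and $(v,\bar w)\mapsto\bar v-\bar w$ form an exact sequence
\[
    0\longrightarrow M_2\longrightarrow M\oplus(M_2/M_1)
    \longrightarrow M/M_1\longrightarrow0.
\]
The middle group has shape $\theta+\gamma$, so
$c_{\xi\kappa}^{\theta+\gamma}>0$ by~\ref{it:hall}. The triple
$(\xi,\kappa,\theta)$ ranges over a finite set independent of $\ell$.
Any subsequential limit of its law is the desired coupling.
\end{proof}

\begin{proof}[\sc Proof of Theorem~\ref{thm:horn}]
The assertion is unchanged when scalars are added to $A,B,C$, so
assume that they are positive semidefinite. Apply Claim~$(\star)$ to
the coordinatewise integer parts $\alpha^N,\beta^N,\gamma^N$ of
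$N\lambda(A),N\lambda(B),N\lambda(C)$. By~\ref{it:horn}, the resulting
triples satisfy
\[
    N^{-1}(\xi^N,\kappa^N,\theta^N+\gamma^N)\in\Hn.
\]
The vectors $N^{-1}(\xi^N,\kappa^N,\theta^N)$ are uniformly bounded,
so a subsequence converges in law to some $(\xi,\kappa,\theta)$.
By~\ref{it:heckman}, this limit has the stated marginals. Since $\Hn$
is closed, $(\xi,\kappa,\theta+\lambda(C))\in\Hn$ almost surely.
Applying the inequality of a Horn triple and taking expectations
gives \eqref{eq:expected}.
\end{proof}

\begin{proof}[\sc Proof of Corollary~\ref{cor:limit}]
For uniformly bounded supports, weak convergence of measures is
equivalent to $L^1$ convergence of their quantile functions. Let
$A_n,B_n,C_n$ be as in Theorem~\ref{thm:horn}, uniformly bounded, with
spectral distributions converging to $\mu,\nu,\rho$. By asymptotic
freeness (\cite{Voi91}, \cite[Section~5.4]{AGZ10}), the quantile
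functions of $A_n+C_n$, $B_n+C_n$ and $A_n+B_n+C_n$ converge in
$L^1(0,1)$, in probability, to
\begin{equation}\label{eq:limits}
    Q_{\mu\boxplus\rho},\quad Q_{\nu\boxplus\rho},\quad
    Q_{\mu\boxplus\nu\boxplus\rho}.
\end{equation}
For each $n$ we may therefore select an outcome of the coupling in
Theorem~\ref{thm:horn} so that all three convergences hold. The
definition of $\Hn$ then supplies $T_n,T_n'$ and proves (i).

If (ii) failed, there would be $\varepsilon>0$ and, along a sequence
of degrees tending to infinity, polynomials $p_n,q_n,r_n$ and Horn
triples violating \eqref{eq:LR} by at least $\varepsilon n$. Pass to a
subsequence on which the root distributions converge to some
$\mu,\nu,\rho$, and let $A_n,B_n,C_n$ have these roots as eigenvalues.
By \cite[Corollary~5.5]{AP18}, the quantile functions of the roots of
the three finite free convolutions also converge to \eqref{eq:limits}.
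Hence
\[
    \sum_{i=1}^n
    \big|\lambda_i(p_n\boxplus_nr_n)-\E\lambda_i(A_n+C_n)\big|=o(n),
\]
and likewise for the other two convolutions. This contradicts
\eqref{eq:expected}.
\end{proof}

\section{Proof of Proposition~\ref{prop:counter}}\label{sec:counter}

We use two consequences of hyperbolicity from
\cite[Section~1.1]{LR18}. Convolution with a fixed real-rooted
polynomial preserves majorization of roots. Also, by Weyl's
inequalities for hyperbolic polynomials, every
$\lambda_i(q\boxplus_ns)$ is nondecreasing in each root of $s$.

We also need a limit. By definition, $q\boxplus_nx^m$ is a positive
multiple of $q^{(n-m)}$. Let $s_N=(x-c)^m(x\mp N)^{n-m}$. By
bilinearity and Hurwitz's theorem, $m$ roots of $q\boxplus_ns_N$
converge to those of $q^{(n-m)}(x-c)$ as $N\to\infty$. The others tend
to $\pm\infty$, since monotonicity bounds them on the opposite side.

\begin{proof}[\sc Proof of \textup{(i)}]
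Take $n=4$, $I=L=J=\{3,4\}$ and $K=\{1,3\}$. Let $m_q,m_r$ be the
means of the roots of $q,r$. The roots of $q$ majorize those of
$(x-m_q)^4$, so
\[
    \lambda_I(p\boxplus_4q\boxplus_4r)
    \le\lambda_J(p\boxplus_4r)+2m_q.
\]
Moreover, $\lambda_L(r)\le2m_r$ and
$2(m_q+m_r)\le\lambda_K(q\boxplus_4r)$. Thus the tuple is valid. For
$A=\operatorname{diag}(1,1,0,0)$ and $B=1-A$, however,
$\lambda_I(A+B)=2$ and $\lambda_J(A)+\lambda_K(B)=1$.
\end{proof}

\begin{proof}[\sc Proof of \textup{(ii)}]
For the first assertion we may assume $j\ge k$ and $i=j+k-1$. Put
$m=n+1-j$ and $t=\lambda_k(q^{(n-m)})$. Lowering the $m$ largest roots
of $r$ to $\lambda_m(r)$ and sending the others to $-\infty$ gives
\[
    \lambda_k(q\boxplus_nr)\ge\lambda_m(r)+t.
\]
For $s=p\boxplus_nr$, raising the $m$ smallest roots to $\lambda_j(s)$
and sending the others to $+\infty$ gives
\[
    \lambda_i(q\boxplus_ns)\le\lambda_j(s)+t.
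\]
Together, these show that $(i,m,j,k)$ is valid.

For the second assertion, take $n=11$, $r=x^2(x+1)^9$ and
$p=q=x^7(x+N)^4$. All the convolutions have nonpositive roots. As
above, when $N\to\infty$,
\[
    \lambda_2(p\boxplus_{11}r)\to\lambda_2(r^{(4)}),\quad
    \lambda_3(p\boxplus_{11}q\boxplus_{11}r)\to\lambda_3(r^{(8)})=-1.
\]
With $v=x+1$, we have $r^{(4)}=144v^5(55v^2-70v+21)$. The quadratic
factor is positive at $v=0$ and equals $-1/4$ at $v=1/2$. Hence
$\lambda_2(r^{(4)})<-1/2$. Since $\lambda_2(r)=0$, the inequality for
$(3,2,2,2)$ fails for large $N$.
\end{proof}

For polynomials of multidegree at most $\gamma$, Leake and Ryder
define
\[
    (p\boxplus_\gamma q)(x)=\sum_{0\le\delta\le\gamma}
    \partial^\delta p(x)\,\partial^{\gamma-\delta}q(0).
\]
Let $\Ab(p)$ be the set of real points $v$ such that $p(v+w)\ne0$
whenever all coordinates of $w$ are positive. This set is convex if
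$p$ is real stable, and $\boxplus_\gamma$ preserves real stability
\cite[Propositions~3.2 and~3.4]{LR18}. Their Conjecture~3.5 asserts
that, for real stable $p,q,r$,
\begin{equation}\label{eq:multi}
    \Ab(p\boxplus_\gamma r)+\Ab(q\boxplus_\gamma r)
    \subset\Ab(p\boxplus_\gamma q\boxplus_\gamma r)+\Ab(r).
\end{equation}

\begin{proof}[\sc Proof of \textup{(iii)}]
Take $\gamma=(2,2)$ and the real stable polynomials
\[
    p=(x^2-3)y^2,\quad q=x^2(y^2-3),\quad r=xy(xy-4).
\]
Convolution with $p$ or $q$ is the operator $4-6\partial_x^2$ or
$4-6\partial_y^2$, respectively. Thus
\begin{align*}
    p\boxplus_\gamma r&=4y\big((x^2-3)y-4x\big),\\
    p\boxplus_\gamma q\boxplus_\gamma r
    &=16\big((x^2-3)(y^2-3)-4xy\big).
\end{align*}
The point $(13/4,208/121)$ lies on the curve $(x-3/x)y=4$ and belongs
to $\Ab(p\boxplus_\gamma r)$. Its coordinate sum is less than $5$. Its
reflection in the diagonal belongs to $\Ab(q\boxplus_\gamma r)$, so
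the left-hand side of \eqref{eq:multi} contains a point with
coordinate sum less than $10$.

The two sets on the right are convex and symmetric in $x,y$, and the
corresponding polynomials vanish at $(3,3)$ and $(2,2)$. Their points
therefore have coordinate sums at least $6$ and $4$, respectively.
Hence \eqref{eq:multi} fails.
\end{proof}

\begin{thebibliography}{MSS22}

\bibitem[AGZ10]{AGZ10}
G.~W. Anderson, A.~Guionnet, and O.~Zeitouni,
\newblock \emph{An Introduction to Random Matrices},
\newblock Cambridge University Press, Cambridge, 2010.

\bibitem[AP18]{AP18}
O.~Arizmendi and D.~Perales,
\newblock Cumulants for finite free convolution,
\newblock \emph{J. Combin. Theory Ser. A} \textbf{155} (2018),
244--266.

\bibitem[BB07]{BB07}
S.~T. Belinschi and H.~Bercovici,
\newblock A new approach to subordination results in free probability,
\newblock \emph{J. Anal. Math.} \textbf{101} (2007), 357--365.

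\bibitem[BS12]{BS12}
S.~T. Belinschi and D.~Shlyakhtenko,
\newblock Free probability of type B: analytic interpretation and
applications,
\newblock \emph{Amer. J. Math.} \textbf{134} (2012), no.~1, 193--234.

\bibitem[Bia98]{Bia98}
P.~Biane,
\newblock Processes with free increments,
\newblock \emph{Math. Z.} \textbf{227} (1998), no.~1, 143--174.

\bibitem[C\'S09]{CS09}
B.~Collins and P.~\'Sniady,
\newblock Representations of Lie groups and random matrices,
\newblock \emph{Trans. Amer. Math. Soc.} \textbf{361} (2009), no.~6,
3269--3287.

\bibitem[Ful00]{Ful00}
W.~Fulton,
\newblock Eigenvalues, invariant factors, highest weights, and
Schubert calculus,
\newblock \emph{Bull. Amer. Math. Soc.} \textbf{37} (2000), no.~3,
209--249.

\bibitem[Hec82]{Hec82}
G.~J. Heckman,
\newblock Projections of orbits and asymptotic behavior of
multiplicities for compact connected Lie groups,
\newblock \emph{Invent. Math.} \textbf{67} (1982), no.~2, 333--356.

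\bibitem[LR18]{LR18}
J.~Leake and N.~Ryder,
\newblock On the further structure of the finite free convolutions,
\newblock arXiv:1811.06382, 2018.

\bibitem[Mac95]{Mac95}
I.~G. Macdonald,
\newblock \emph{Symmetric Functions and Hall Polynomials}, 2nd ed.,
\newblock Oxford University Press, Oxford, 1995.

\bibitem[MSS22]{MSS22}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava,
\newblock Finite free convolutions of polynomials,
\newblock \emph{Probab. Theory Related Fields} \textbf{182} (2022),
807--848.

\bibitem[Pet85]{Pet85}
D.~Petz,
\newblock Spectral scale of self-adjoint operators and trace
inequalities,
\newblock \emph{J. Math. Anal. Appl.} \textbf{109} (1985), no.~1,
74--78.

\bibitem[Soo26a]{Soo26a}
C.-X.~Soong,
\newblock Higher-order convex orders under free additive convolution,
\newblock arXiv:2609.35901, 2026.

\bibitem[Soo26b]{Soo26b}
C.-X.~Soong,
\newblock Higher-order convex orders under free multiplicative
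convolution,
\newblock arXiv:2610.29258, 2026.

\bibitem[Voi86]{Voi86}
D.~Voiculescu,
\newblock Addition of certain non-commuting random variables,
\newblock \emph{J. Funct. Anal.} \textbf{66} (1986), no.~3, 323--346.

\bibitem[Voi91]{Voi91}
D.~Voiculescu,
\newblock Limit laws for random matrices and free products,
\newblock \emph{Invent. Math.} \textbf{104} (1991), no.~1, 201--220.

\end{thebibliography}
\end{document}
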